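# An effective precession spin for generic black-hole binaries with a proven error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generic black-hole binaries are often represented by configurations with two aligned spins and one in-plane spin, χ_p. The evidence for the existing mappings is numerical. We give a new closed-form mapping onto the same configurations and prove an error bound for post-Newtonian inspirals. Let q > 1 be the mass ratio, v the initial orbital velocity, and ε the in-plane spin of the smaller black hole. The mismatch is at most a constant times [ε²/(1+qv) + v/q]², however many cycles the signal contains. In contrast, the existing mappings generically have a phase error that grows as 1/v, and a mismatch that does not vanish as q → ∞. For large q, small v and ε ≫ v, no continuous reduction to three spin parameters improves on our bound by more than a constant factor, whatever waveforms it uses.

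## I. Introduction

The cost of building and using a gravitational-waveform model grows quickly with its number of parameters. A quasi-circular black-hole binary has six spin components. Schmidt, Ohme and Hannam [1] proposed keeping three: the two components along the orbital angular momentum, and one effective precession spin χ_p on the larger black hole. They supported this with numerical matches between post-Newtonian (PN) inspirals. The reduction underlies PhenomP [2] and is still used to build template banks [3].

Later work has refined the choice of in-plane spin. To our knowledge, however, no mapping has come with an error bound, and it has not been known how accurate three parameters can be. Here we address both questions. We keep the reduced family of Ref. [1] but change the mapping, so that it preserves three quantities that precession leaves unchanged.

Section II gives the equations of motion and reviews earlier work, and Sec. III defines the mapping. Section IV sets up the comparison. Section V gives the upper and lower bounds, Sec. VI treats the earlier mappings, and Sec. VII discusses the scope of the results.

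## II. Precessing black-hole binaries

### A. Equations of motion

We use geometric units with $m_1+m_2=1$, and set $q=m_2/m_1>1$, $\eta=m_1m_2$ and $\mu=m_2-m_1$. The orbital frequency is $v^3$. The angular momenta are $\mathbf L=(\eta/v)\mathbf n$, $\mathbf S_i=m_i^2\boldsymbol\chi_i$, $\mathbf S=\mathbf S_1+\mathbf S_2$ and $\mathbf J=\mathbf L+\mathbf S$. The subscript ⊥ denotes projection orthogonal to $\mathbf n$. We write

$$s_i=\boldsymbol\chi_i\cdot\mathbf n,\quad Z_i=|\boldsymbol\chi_i|^2,\quad p=\boldsymbol\chi_1\cdot\boldsymbol\chi_2,\quad \xi=m_1s_1+m_2s_2,\quad \rho=|\boldsymbol\chi_{2\perp}|.$$

The orbit-averaged 2PN precession equations, including the quadrupole-monopole terms omitted in Ref. [1], are [4]

$$\dot{\mathbf S}_i=\frac{v^6}{2}\Big[\mathbf J+\frac{3(1-\xi v)}{m_i}\mathbf L\Big]\times\mathbf S_i,\qquad 
\dot{\mathbf n}=\frac{v^6}{2}\Big[\mathbf J+3(1-\xi v)\sum_i m_i\boldsymbol\chi_i\Big]\times\mathbf n. \tag{1}$$

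Radiation reaction gives [5]

$$\dot v=\tfrac{32}{5}\eta v^9F,\qquad F=F_0-\beta v^3+\sigma v^4+v^5F_5, \tag{2}$$

where $F_0=1+O(v^2)$ is independent of the spins and

$$\beta=\frac{113-38m_1}{12}\xi-\frac{19}{6}\mu m_1s_1,\qquad
\sigma=\frac{\eta}{48}(721s_1s_2-247p)+\sum_i\frac{m_i^2}{96}(719s_i^2-233Z_i). \tag{3}$$

The higher-order term $F_5$ may be any smooth function of $v,m_1,\xi,m_1s_1,m_1p,m_1^2Z_1,Z_2$ with bounded derivatives, the $v$ derivative being taken as $v\partial_v$. We assume that $F$ is bounded away from zero, as it is at 2PN order in the range used below.

### B. Spin reductions: summary and recent progress

Gerosa et al. [6] introduced generalised and precession-averaged versions of χ_p for interpreting data. Thomas, Schmidt and Pratten [7] replaced χ_p by an in-plane vector, which performs much better for strong-field higher modes. Like Ref. [1], their mapping keeps the instantaneous $s_1$ and $s_2$. Other mappings set the smaller spin to zero [8, 9].

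We use two ideas from other work. First, conservation of $\xi$ and $J$ reduces two-spin precession to one oscillating variable [10], whose averages enter analytic waveform models [11]. Those models retain all the spin parameters. Second, at extreme mass ratios only one conserved projection of the smaller spin affects the phase at first post-adiabatic order [12]. The parameter $K$ below plays this role at finite $q$.

## III. Effective precession spin

The term $v^6\mathbf J/2$ in Eq. (1) rotates all three vectors together and drops out of their scalar products. Put $k=\frac32v^5(1-\xi v)$, and let a prime denote $k^{-1}d/dt$. Up to that common rotation,

$$\boldsymbol\chi_1'=m_2\,\mathbf n\times\boldsymbol\chi_1,\qquad \boldsymbol\chi_2'=m_1\,\mathbf n\times\boldsymbol\chi_2,\qquad \mathbf n'=v\sum_im_i\boldsymbol\chi_i\times\mathbf n. \tag{4}$$

With $T=\mathbf n\cdot(\boldsymbol\chi_1\times\boldsymbol\chi_2)$, we find $\xi'=0$, $s_1'=m_2vT$ and $p'=\mu T$. Thus $s_1$ oscillates, whereas

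$$K=s_1-cp=\boldsymbol\chi_1\cdot(\mathbf n-c\boldsymbol\chi_2),\qquad c=\frac{m_2v}{\mu}, \tag{5}$$

changes only through radiation reaction:

$$\frac{dK}{dv}=-\frac{m_2}{\mu}\,p. \tag{6}$$

The smaller spin should therefore be projected on an axis tilted away from $\mathbf n$.

Removing its in-plane part also changes the secular phase. We will see that the leading change cancels if we preserve

$$X=Z_2+\kappa Z_1,\qquad \kappa=\frac{329q+128}{q^3(329+128q)}. \tag{7}$$

**The mapping.** At the initial velocity $v_0$, with $\mathbf n=\mathbf e_3$, take

$$\tilde{\boldsymbol\chi}_1=(0,0,\tilde s_1),\qquad \tilde{\boldsymbol\chi}_2=(\tilde\chi_p,0,\tilde s_2),$$

with the same $\xi$, $K$ and $X$ as the original binary. With $B=1-c\xi/m_2$, the solution is

$$\boxed{\;\tilde s_1=\frac{2K}{B+\sqrt{B^2+4cK/q}},\qquad \tilde s_2=\frac{\xi-m_1\tilde s_1}{m_2},\qquad \tilde\chi_p^2=X-\tilde s_2^2-\kappa\tilde s_1^2.\;} \tag{8}$$

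We call the original binary the *signal* and the reduced one the *model*.

As an illustration, take the main example of Ref. [1]: $q=3$, $\boldsymbol\chi_1=(0.4,-0.2,0.3)$, $\boldsymbol\chi_2=(0.75,0.4,-0.1)$ and $v_0^2=1/40$. Equation (8) gives $\tilde\chi_p=0.859$ and aligned angular momenta $m_i^2\tilde s_i=(0.0156,-0.0469)$. The instantaneous values are $(0.0188,-0.0563)$, while the evolution shown in Ref. [1] oscillates about $(0.015,-0.045)$.

## IV. Accuracy of the reduction: methodology

### A. Waveforms and match

Let $Q(t)$ be the orbital frame, with third axis $\mathbf n$ and angular velocity $\mathbf n\times\dot{\mathbf n}+v^3\mathbf n$. The quadrupole waveform is the real part of a constant multiple of

$$H=\eta v^2(Q\mathbf m)(Q\mathbf m)^T,\qquad \mathbf m=(\mathbf e_1+i\mathbf e_2)/\sqrt2 .$$

We use the band $v_0\le v\le\lambda v_0$ and set $H=0$ outside it. The match is

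$$\mathcal M=\max_{t_0,\;R\in SO(3)}\frac{\big|\int \mathrm{tr}\,[H^\dagger(t)\,R\tilde H(t-t_0)R^T]\,dt\big|}{\|H\|\,\|\tilde H\|}. \tag{9}$$

This is the white-noise match summed over all emission directions. No intrinsic parameter is optimised. Since the optimisation is over isometries, $d=\sqrt{2(1-\mathcal M)}$ obeys the triangle inequality.

### B. Parameter range

Fix $q_0>1$, $\lambda>1$ and $\rho_0>0$. We consider signals with $|\boldsymbol\chi_i|\le1$ and

$$q\ge q_0,\qquad \rho(v_0)\ge\rho_0,\qquad \lambda v_0\le\min\Big\{\frac1{\sqrt6},\frac{\mu}{2m_2}\Big\},\qquad \frac{v_0}{q}\le w_0. \tag{10}$$

Here $w_0$ is a sufficiently small constant. This range includes early inspirals at every $q\ge q_0$, and inspirals up to $v=1/\sqrt6$ at large $q$. Both $w_0$ and the constants in $O$, $\lesssim$ and $\asymp$ depend only on $q_0,\lambda,\rho_0$ and $F$.

Define

$$\epsilon=|\boldsymbol\chi_{1\perp}(v_0)|,\qquad \bar\epsilon^2=\epsilon^2+v_0^2,\qquad b=\frac{qv}{1+qv},\qquad \Delta_0=\frac{\bar\epsilon^2}{1+qv_0}.$$

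We often use $v\lesssim b\le1$ and $1/q\lesssim1/(1+qv)$.

Since $s_1(1-cs_2)=K+c\,\boldsymbol\chi_{1\perp}\cdot\boldsymbol\chi_{2\perp}$, Eq. (8) gives $\tilde s_1-s_1=O(v\epsilon)$. It follows that the model is well defined, with $\tilde\chi_p\gtrsim1$ and $\tilde Z_2\le2$. By Eq. (6), $s_1$ varies by $O(v)$ in the band, so $s_2$ and $\rho$ vary by $O(v/q)$. Hence $\rho\gtrsim1$ throughout for both binaries.

We regard all scalars as functions of $(v,K,p)$ and the constants $(\xi,Z_1,Z_2)$. In particular,

$$J^2=L^2+2L(m_2\xi-m_1\mu K)+m_1^4Z_1+m_2^4Z_2,\qquad J_n\equiv\mathbf J\cdot\mathbf n=L+m_2\xi-m_1\mu s_1. \tag{11}$$

So $K$ is the known constant $J$ in another form.

Both $J$ and $D=J+J_n$ are $\asymp1/b$. For small $qv$ this holds because $L$ dominates. Otherwise Eq. (10) makes $q$ large, so that $|\mathbf S_\perp|\asymp1$, $L\lesssim1$ and $D=|\mathbf S_\perp|^2/(J-J_n)\asymp1$.

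These estimates, and those below, hold for all bounded $p$, all $K$ within $O(v)$ of its initial value, and all $Z_i$ between those of the two binaries.

### C. Phases

Let $U$ be a frame with third axis $\hat{\mathbf J}$ and angular velocity $\boldsymbol\Omega_J=(\dot L/J)\hat{\mathbf J}\times\mathbf n$. Put $\boldsymbol\nu=U^{-1}\mathbf n$, and let $Y(\boldsymbol\nu)$ be the shortest rotation from $\mathbf e_3$ to $\boldsymbol\nu$. Then

$$Q=U\,Y(\boldsymbol\nu)\,R_z(\Phi),\qquad \dot\Phi=v^3+\dot\gamma,$$

where $\dot\gamma=\mathbf J\cdot(\mathbf n\times\dot{\mathbf n})/D$ is the usual geometric contribution [13]. With $\varpi=v^6/2+kv/m_2$, Eq. (1) gives

$$\dot\gamma=\frac{\mathbf S_\perp\cdot\big(\frac12v^6\mathbf S+kv\sum_im_i\boldsymbol\chi_i\big)}{D}
=\varpi(J-J_n)+\frac{kv\mu}{q}\,\frac{\boldsymbol\chi_{1\perp}\cdot\mathbf S_\perp}{D}. \tag{12}$$

We will compare $\Psi=\Phi-v^3t$, which satisfies $d\Psi=d\gamma-3v^2t\,dv$. Time and phase shifts add multiples of $v^3$ and $1$ to $\Psi$.

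Let $\alpha$ be the azimuth of $\boldsymbol\chi_2$ in the frame $U$. This spin rotates with $\boldsymbol\Omega_2=\varpi\mathbf J-(kv/m_2)\mathbf S_1$, so

$$\dot\alpha=\frac{[\boldsymbol\chi_2\times(\boldsymbol\Omega_2-\boldsymbol\Omega_J)]\cdot(\boldsymbol\chi_2\times\hat{\mathbf J})}{|\boldsymbol\chi_2\times\hat{\mathbf J}|^2}
=\varpi J-\frac{kv^2J}{qm_2}\Gamma+O\Big(\frac{m_1^2|\dot L|}{L^2}\Big). \tag{13}$$

Here, with $\boldsymbol\ell=\mathbf n+(v/q)\boldsymbol\chi_1$,

$$\Gamma=\frac{(\boldsymbol\chi_2\times\boldsymbol\chi_1)\cdot(\boldsymbol\chi_2\times\boldsymbol\ell)}{|\boldsymbol\chi_2\times\boldsymbol\ell|^2}=s_1-\frac{s_2(p-s_1s_2)}{\rho^2}+O(v/q),$$

and the derivatives of this remainder are also $O(v/q)$. The last term of Eq. (13) integrates to $O(v/q)$.

Since $\mathbf J=L\boldsymbol\ell+\mathbf S_2$, we have

$$\boldsymbol\nu=(-\sin\theta\cos\alpha,\,-\sin\theta\sin\alpha,\,\cos\theta)+O(v/q). \tag{14}$$

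The angle $\theta$ between $\mathbf n$ and $\mathbf J$ obeys $\sin\theta\lesssim b$. Up to $O(v/q)$, it is a Lipschitz function of the initial $s_2$ and $\rho$ at each $v$.

### D. Averaging

Differentiating $T$ with Eq. (4) gives the exact equations

$$p'=\mu T,\qquad T'=-\mu f,\qquad f=p-s_1s_2+c(s_1Z_2-s_2p)+\frac cq(s_1p-s_2Z_1). \tag{15}$$

As $c\le1/2$ and $Z_2\le2$,

$$\partial_pf=1-2cs_2+c^2Z_2+O(v/q)\asymp1,\qquad \partial_p^2f=6c^2/q. \tag{16}$$

Thus $f$ has a unique bounded zero $p_*(v,K)$, at which $p_*-s_1s_2=O(v)$. The *averaged system* replaces $p$ by $p_*$ in Eq. (6) and in the rates for $t$, $\gamma$ and $\alpha$, dropping the last term of Eq. (13).

**Lemma 1.** At equal $v$, the true and averaged values differ by

$$K:\ O\Big(\frac{\bar\epsilon^2v^3}{q}\Big),\quad t:\ O\Big(\frac{\bar\epsilon^2}{qv^3}\Big),\quad \Psi:\ O\Big(\frac{\bar\epsilon^2}{q}+\frac{\bar\epsilon^2b^2}{qv}\Big),\quad \alpha:\ O\Big(\frac{\bar\epsilon^2}{bq}+\frac vq\Big).$$

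The proof is in Appendix A.

## V. Accuracy of the reduction: results

### A. A uniform bound

**Theorem 1.** In the range (10), put

$$\Delta=\frac{\epsilon^2}{1+qv_0}+\frac{v_0}{q}.$$

After a constant rotation, time shift and phase shift, the model (8) satisfies $|H-\tilde H|\lesssim\Delta|H|$ whenever both waveforms are in band. Moreover,

$$1-\mathcal M\lesssim\Delta^2 .$$

*Proof.* Note that $\Delta_0\lesssim\Delta$. In Steps 1–3, $\delta$ denotes model minus signal in the averaged systems, at equal $v$.

*Step 1: slow variables.* We have $\delta\xi=\delta K(v_0)=0$, $\delta Z_1=O(\bar\epsilon^2)$ and $\delta Z_2=-\kappa\,\delta Z_1=O(\bar\epsilon^2/q^3)$. Also $\partial f/\partial Z_1=O(v/q)$ and $\partial f/\partial Z_2=O(v)$. Gronwall's inequality applied to Eq. (6) gives

$$\delta p_*=O(\bar\epsilon^2v/q),\qquad \delta K,\ \delta s_1=O(\bar\epsilon^2v^2/q).$$

Consequently,

$$\delta F=-\frac{233}{96}v^4\sum_im_i^2\delta Z_i+O\Big(\frac{\bar\epsilon^2v^5}{q^2}\Big),\qquad
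\delta(J^2)=O\Big(\frac{\bar\epsilon^2}{q^3}\Big),\qquad
\delta J_n=O\Big(\frac{\bar\epsilon^2v^2}{q^2}\Big).$$

Using $p_*-s_1s_2=O(v)$, we also get $\delta\Gamma=O(\bar\epsilon^2v/q)$.

*Step 2: orbital phase.* Integrate $dt/dv=5/(32\eta v^9F)$. With a suitable relative origin of time,

$$\delta t=-\frac{5\cdot233}{128\cdot96\,\eta v^4}\sum_im_i^2\delta Z_i+O\Big(\frac{\bar\epsilon^2}{qv^3}\Big).$$

Up to a constant, its contribution to $\delta\Psi$ is

$$-\frac{5\cdot233}{4096\,\eta v}\sum_im_i^2\delta Z_i+O(\bar\epsilon^2/q). \tag{17}$$

Now use the first form of Eq. (12), noting that the total change of $\gamma$ is $O(qb/v^2)$. The changes in $D$ and $F$ contribute $O(\bar\epsilon^2b^3/(qv)^2+\bar\epsilon^2/q)$ to $\delta\gamma$. The changes in $p_*$ and $s_i$ alter the numerator by $O(\bar\epsilon^2v^7/q^2)$, and so contribute $O(\bar\epsilon^2b/(qv))$. All these terms are $O(\Delta_0)$.

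It remains to treat the explicit dependence of the numerator on $Z_i$, whose coefficient is $\frac12v^6m_i^3[3+m_i+O(v)]$.

- If $qv_0\ge1$, this contributes $O(\bar\epsilon^2/(qv)^2)$, and Eq. (17) is itself $O(\Delta_0)$.
- If $qv_0\le1$, then $1/D=(v/2\eta)[1+O(qv)]$, and the contribution is

$$-\frac{5}{128\,\eta^2v}\sum_im_i^3(3+m_i)\,\delta Z_i+O(\bar\epsilon^2).$$

In the second case, adding Eq. (17) gives, with $j\ne i$,

$$\delta\Psi=-\frac{5}{4096\,\eta v}\sum_im_i^2\Big(329+128\frac{m_i}{m_j}\Big)\delta Z_i+\text{const}+O(\bar\epsilon^2). \tag{18}$$

The sum is proportional to $\delta X$ and so vanishes. In both cases, $\delta\Psi=\text{const}+O(\Delta_0)$.

*Step 3: precession angle.* Rotate both binaries so that $U=1$ and $\alpha=0$ at $v_0$. The first two terms of Eq. (13) accumulate angles $O(q/(bv^2))$ and $O(1/(bv))$. Hence

$$b|\delta\alpha|\lesssim\frac q{v^2}\Big(\frac{|\delta J|}{J}+|\delta F|\Big)+\frac{|\delta\Gamma|}{v}\lesssim\bar\epsilon^2\Big(\frac{b^2}{q^2v^2}+\frac1q\Big)\lesssim\Delta_0 .$$

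*Step 4: waveform.* By Lemma 1, the true differences obey $\delta\Psi=\text{const}+O(\Delta)$, $b\,\delta\alpha=O(\Delta)$ and $\delta t=O(1/(qv^4))$. The initial $s_2$ and $\rho$ differ by $O(v/q+\bar\epsilon^2/q^3)$, so Eq. (14) gives $|\delta\boldsymbol\nu|\lesssim\Delta$.

The generator of $U$ is $(dL/J)\,\mathbf e_3\times\boldsymbol\nu$, and $\int|dL|/J\lesssim1$. Integrating $d(U\tilde U^{-1})$ therefore gives $|\delta U|\lesssim\Delta$. Also, $Y$ is Lipschitz because $1+\nu_3=D/J\gtrsim1$.

Finally we pass from equal $v$ to equal $t$. During the time $\delta t$, the model's $\boldsymbol\nu$, $U$, $\gamma$ and relative amplitude change by $O(v^2/q)$, since their rates are $O(v^6)$. The phase difference at equal time is likewise $\delta\Psi+O(v^2/q)$. This proves the pointwise bound.

The signal lasts a time $\asymp q/v^8$. The parts where only one waveform is in band thus carry a fraction $O(v^4/q^2)\lesssim\Delta^2$ of the power. Hence $d\lesssim\Delta$. ∎

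By Parseval's theorem, the noise-weighted strain error is $O(\Delta\|H\|/\sqrt{\min S_n})$ for every line of sight and every noise spectrum $S_n$. The triangle inequality shows that any two binaries with the same $(\xi,K,X)$ also agree to this accuracy, with $\epsilon$ the larger of their two values.

### B. On the optimality of the bound

At fixed masses and $v_0$, a *three-parameter reduction* is any continuous map from the spins to $\mathbb R^3$, together with any assignment of a waveform to each image point. These waveforms need not describe physical binaries.

**Theorem 2.** There are constants $C$ and $v_*$ with the following property. Let $v_0\le v_*$ and $Cv_0\le\epsilon\le1$, and let $q$ be sufficiently large, depending on $v_0$ and $\epsilon$. Then every three-parameter reduction has

$$1-\mathcal M\ge\frac{\epsilon^4}{C\,(qv_0)^2}$$

for some binary with $|\boldsymbol\chi_{1\perp}|\le\epsilon$ and $\rho\ge0.4$.

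In this regime $\Delta\asymp\epsilon^2/(qv_0)$, so Theorem 1 is sharp in $\epsilon$, $q$ and $v_0$. The proof is in Appendix B.

## VI. Comparison with other reduced-parameter families

Any mapping that keeps $s_1$ and $s_2$ and removes $\boldsymbol\chi_{1\perp}$ has

$$\delta\xi=0,\qquad \delta K(v_0)=c\,\boldsymbol\chi_{1\perp}\cdot\boldsymbol\chi_{2\perp}, \tag{19}$$

whatever in-plane spin it assigns to the larger black hole.

### A. Fixed mass ratio

Fix $q$ and let $v_0\to0$. Repeat Steps 1 and 2 for a model with $\rho\gtrsim1$, $\delta\xi=0$, $\delta K(v_0)=O(v)$ and $\delta Z_i=O(1)$. Now $\delta s_1=\delta K(v_0)+O(v^2)$. The change in $\beta$ adds $-3\delta\beta/(64\eta v^2)$ to $\delta\Psi$, and all other new terms are $O(1)$. Up to time and phase shifts,

$$\delta\Psi=\frac{19\mu}{128m_2}\frac{\delta K(v_0)}{v^2}-\frac{5q(329+128q)}{4096}\frac{\delta X}{v}+O(1). \tag{20}$$

The functions $1,v^3,v^{-1},v^{-2}$ are linearly independent. The dephasing therefore stays bounded only if $\delta K(v_0)=O(v_0^2)$ and $\delta X=O(v_0)$, which singles out our parameters.

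For the mappings (19), the dephasing grows at least as $|\boldsymbol\chi_{1\perp}\cdot\boldsymbol\chi_{2\perp}|/v_0$, and no redefinition of χ_p removes it. For Eq. (8) it is $O(\epsilon^2+v_0)$.

### B. Large mass ratio

**Theorem 3.** Fix $v_0\le v_*$ and the signal spins, with $\rho\ge\rho_0$, and let $q\to\infty$. Suppose that the model spins and the three quantities $q\,\delta\xi$, $q\,\delta|\boldsymbol\chi_2|$ and $\delta K(v_0)$ are bounded. If $\mathcal M\to1$ along a sequence of $q$, all three quantities tend to zero along it.

The proof is in Appendix B.

The in-plane spins of Refs. [1, 6, 7] all have magnitude $\rho+O(1/q)$, so Theorem 3 applies with Eq. (19). Their mismatch stays bounded away from zero whenever $\boldsymbol\chi_{1\perp}\cdot\boldsymbol\chi_{2\perp}\ne0$. The same holds for the single-spin mappings [8, 9] whenever the limit of $K$ is nonzero. For Eq. (8), the mismatch is $O(q^{-2})$.

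These limiting mismatches can be numerically small, and they concern long inspirals. They do not conflict with the good matches reported in those papers.

## VII. Discussion

The three-spin family of Ref. [1] is provably accurate when it is matched to the signal through $\xi$, $K$ and $X$. The new mapping removes a phase error that diverges with the length of the inspiral. At large mass ratio it attains the best order available to any continuous three-parameter reduction.

The results have the following limits:

- They concern orbit-averaged 2PN precession with quadrupole amplitudes. Higher modes and merger are not treated.
- The constants have not been evaluated, and we report no numerical matches.
- They are not uniform as $q\to1$ or $\rho\to0$, and they exclude transitional precession.
- At comparable masses with $\epsilon$ of order one, Theorem 1 gives a bounded error rather than a small one. We do not claim optimality there.
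- Like χ_p, the mapping can slightly exceed the Kerr limit.

Equation (8) changes only the initial data. It can therefore be tested directly with any existing model of the reduced family.

## Appendix A: Proof of Lemma 1

The Gram determinant gives $T^2=P$, where

$$P=Z_1Z_2-p^2-s_1^2Z_2-s_2^2Z_1+2s_1s_2p,\qquad \partial_pP=-2f.$$

Put $u=p-p_*$ and

$$E=P(p_*)=T^2+2\int_{p_*}^pf\,dp\asymp T^2+u^2.$$

The function $P$ depends on $v$ and $K$ only through $s_1=K+cp$, and $\partial_pP$ vanishes at $p_*$. By Eq. (6),

$$dE/dv=O(dK/dv+p_*\,dc/dv)=O(u)=O(\sqrt E).$$

Initially $T$ and $u$ are $O(\bar\epsilon)$, so they remain $O(\bar\epsilon)$.

Let $g(v,K)$ satisfy $|g|,|v\partial_vg|,|\partial_Kg|\le A$. By Eq. (16), $u=f/\partial_pf(p_*)+O(v^2u^2/q)$. The rate $v'=O(v^4/q)$ differs from its value $v'_*$ at $p_*$ by a factor $1+O(v^4u/q)$. Hence

$$f\,dv=-(v_*'/\mu)\,dT+O(v^4u^2/q)\,dv.$$

One integration by parts gives

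$$\int g\,u\,dv=O\big(A\bar\epsilon v^4/q+A\bar\epsilon^2v^3/q\big)=O(A\bar\epsilon^2v^3/q). \tag{A1}$$

Taking $g=1$ and applying Gronwall's inequality proves the estimate for $K$.

Now let $G(v,K,p)$ be a rate with respect to $v$. Suppose that $A_1$ bounds $\partial_pG$, $v\partial_v\partial_pG$, $\partial_K\partial_pG$ and $v\partial_KG$, and that $A_2\lesssim A_1$ bounds $\partial_p^2G$. Taylor expansion in $u$, Eq. (A1) and the estimate for $K$ show that averaging changes $\int G\,dv$ by

$$O\big(\bar\epsilon^2[A_1v^3/q+A_2v]\big). \tag{A2}$$

From Eqs. (3), (11) and (13),

$$\partial_KF=O(v^3/q),\qquad \partial_pF=O(v^4/q),\qquad \partial_p^2F=O(v^5/q^2),$$

$$\partial_pJ=0,\qquad \partial_pJ_n=-\eta v,\qquad \partial_KJ,\ \partial_KJ_n=O(1/q).$$

Both $\Gamma$ and $\boldsymbol\chi_{1\perp}\cdot\mathbf S_\perp$ have bounded first derivatives. Their second $p$ derivatives are $O(v/q)$ and $O(v^2/q)$, respectively. A further $v\partial_v$ or $\partial_K$ does not increase these orders. Using the second form of Eq. (12), we obtain, up to constants:

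| $G$ | $A_1$ | $A_2$ |
|---|---|---|
| $dt/dv$ | $v^{-5}$ | $1/(qv^4)$ |
| $d\gamma/dv$ | $b/v^3$ | $b^2/(qv^2)$ |
| $d\alpha/dv$ | $1/(bv^2)$ | $1/(bqv)$ |

Equation (A2) and $d\Psi=d\gamma-3v^2t\,dv$ complete the proof. ∎

## Appendix B: Lower bounds on the mismatch

Here $v_0$ is small and fixed, and $q\to\infty$. Constants in $O$ are independent of $v_0$ unless stated otherwise. Terms that vanish in the limit may depend on it.

### 1. Phase differences

Consider two binaries with

$$\delta\xi=\zeta x_1/q,\qquad \delta|\boldsymbol\chi_2|=\zeta x_2/q,\qquad \delta K(v_0)=\zeta x_3,$$

where $x$ is bounded. We need two cases:

1. $\zeta=1$. The effect of $\delta Z_1$ vanishes in the limit, and we put $x_4=0$.
2. $\zeta=1/q$, and initially both binaries have $\xi=O(q^{-2})$, $s_1=O(1/q)$ and $\boldsymbol\chi_{1\perp}\cdot\boldsymbol\chi_{2\perp}=0$. We put $x_4=\delta|\boldsymbol\chi_{1\perp}|^2$.

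First set $x_4$ aside. In the limit, $\varpi=v^6(2-3\xi v/2)$ and $J=|\boldsymbol\chi_2|$. Up to corrections $O(v\zeta x_3)$,

$$\delta s_1=\delta\Gamma=\zeta x_3,\qquad q\,\delta\beta=\zeta\,\frac{113x_1-38x_3}{12},\qquad q\,\delta(J-J_n)=\zeta(x_2-x_1+x_3).$$

Thus $\delta\dot\alpha$ has leading terms $(\zeta/q)[2v^6x_2-\frac32v^7|\boldsymbol\chi_2|(x_1+x_3)]$. The leading terms of $\delta\Psi$ are $-3q\,\delta\beta/(64v^2)$ from $t$ and $-5\zeta(x_2-x_1+x_3)/(32v^2)$ from $\gamma$.

In case 2, $x_4$ contributes to $\delta\Psi$ through Eq. (17). It also contributes through the $u^2$ term of $d\gamma/dv$, which we must now evaluate. All other errors in Lemma 1 are $O(\bar\epsilon/q)$. In Eq. (12) we have $D=D(p_*)-\eta vu$ with $D(p_*)\to\rho$, so the relevant term of $\dot\gamma$ is

$$\frac{3v^7u^2}{2q^2\rho^2}\,[1+O(v)].$$

Equation (15) gives $(uT)'=\mu(T^2-uf)-Tp_*'$. Integration by parts then shows that $T^2$ and $uf$ have the same limiting mean against any smooth weight. Their sum is $E+o(1)$, where $E=\rho^2|\boldsymbol\chi_{1\perp}(v_0)|^2+O(v\bar\epsilon)+o(1)$. Since $\partial_pf=1+O(v^2)$, the mean of $u^2$ is $E/2+O(v\bar\epsilon)$. This adds $-5\cdot96\,x_4/(4096qv)$ to $\delta\Psi$.

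Collecting terms, and working up to constants and a time shift, we find at equal time

$$\frac{\delta\alpha}{\zeta}=-\frac{5x_2}{32v^2}+\frac{15|\boldsymbol\chi_2|(x_1+x_3)}{64v}+O\Big(\frac{|x_2|}{v}+|x|\Big),$$

$$\frac{\delta\Phi}{\zeta}=-\frac{73x_1+40x_2+2x_3}{256v^2}-\frac{1645\,x_4}{4096\,v}+O\Big(\frac{|x_1|+|x_2|+|x_3|}{v}+|x_4|\Big). \tag{B1}$$

Passing from equal $v$ to equal $t$ adds only $\dot\alpha\,\delta t$ and $\dot\gamma\,\delta t$, which lie within these remainders. There are further errors $o(1)$ and, in case 2, $O(\bar\epsilon)$. Apart from those errors, the right-hand sides are bounded in $C^1$ as functions of $t/q$.

Let sd denote the standard deviation with weight $|H|^2dt$. We use three facts:

- The functions $1,v^3,v^{-1},v^{-2}$ are linearly independent.
- We have $\dot\alpha=O(v^6)$ and $\dot\Phi=v^3+O(v^6)$.
- The three forms $x_2$, $x_1+x_3$ and $73x_1+40x_2+2x_3$ are linearly independent.

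The first line of Eq. (B1) therefore controls $|x_2|/v^2+|x_1+x_3|/v$. The second controls $|73x_1+40x_2+2x_3|/v^2+|x_4|/v$ and the time shift. Adding a large fixed multiple of the first estimate to the second absorbs the displayed remainders when $v_0$ is small. Hence, for every $t_0=O(\zeta)$,

$$\mathrm{sd}(\delta\alpha-\dot\alpha t_0)+\mathrm{sd}(\delta\Phi-\dot\Phi t_0)\gtrsim\zeta|x|/v_0, \tag{B2}$$

up to $o(\zeta)$ and, in case 2, $O(\zeta\bar\epsilon)$.

As $q\to\infty$ we have $U\to1$, and $\theta$ tends to a constant with $\sin\theta\gtrsim1$. The five modes of $H$ are then

$$H_m=\eta v^2a_me^{i\psi_m}[1+o(1)],\qquad \psi_m=(m-2)\alpha+2\Phi.$$

Here $a_m=\pm d^{\,2}_{m2}(\theta)$ are Wigner coefficients, all bounded away from zero, with $\sum a_m^2=1$. The averaged $\alpha$ has derivative of order $q$ with respect to $t/q$. Integration by parts shows that different modes become orthogonal against weights bounded in $C^1$.

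### 2. Proof of Theorem 2

We use the Borsuk–Ulam theorem: every continuous map $S^3\to\mathbb R^3$ takes the same value at some pair of antipodal points. Its use to bound nonlinear approximation follows Ref. [14].

For $y\in\mathbb R^4$ with $|y|=\epsilon^2/4$, choose orthogonal in-plane spins and set

$$\xi=y_1/q^2,\qquad |\boldsymbol\chi_2|=\tfrac12+y_2/q^2,\qquad s_1=y_3/q,\qquad |\boldsymbol\chi_{1\perp}|^2=\epsilon^2/2+y_4.$$

Some pair $\pm y$ is assigned the same model waveform. This pair falls under case 2 with $x=2y+o(1)$. By the triangle inequality, it suffices to show that its two waveforms are at distance $d\gtrsim\epsilon^2/(qv_0)$.

We may assume $d=O(1/q)$, with a constant depending on $v_0$. A time shift $t_0$ leaves a fraction of order $|t_0|/q$ of the power outside the common interval. Hence $t_0=O(1/q)$, again at fixed $v_0$.

The frames differ by $\delta U=o(1/q)$, because $\int|dL|/J=O(1/(qv_0))$. Linearising, with the time shift included in $\delta\psi_m$, gives

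$$\tilde H_m-H_m=i\,\delta\psi_m\,H_m+O(\bar\epsilon/q)|H|+o(1/q)|H|.$$

Rotations, phase shifts and normalisation act by a constant $5\times5$ matrix $W$. Allowing an arbitrary $W$ can only lower the distance, and makes the problem one of linear least squares. The normalised Gram matrix of the modes tends to $\mathrm{diag}(a_m^2)$, so

$$\min_W\frac{\|\tilde H-WH\|}{\|H\|}\ge\Big[\sum_ma_m^2\,\mathrm{sd}(\delta\psi_m)^2\Big]^{1/2}-O(\bar\epsilon/q)-o(1/q).$$

By Eq. (B2), this is at least a constant times $\epsilon^2/(qv_0)$, less $O(\bar\epsilon/q)$. The error is absorbed when $\epsilon\ge Cv_0$ with $C$ large. ∎

### 3. Proof of Theorem 3

We are in case 1. Suppose that $\mathcal M\to1$. The band edges force the optimal time shift to be $t_0=o(q)$. The overlap of $H_m(t)$ with $\tilde H_{m'}(t-t_0)$ then vanishes in the limit for $m\ne m'$, because the difference of their averaged frequencies is $(m-m')\dot\alpha+o(1)$.

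If $|t_0|\to\infty$ along a subsequence, the overlaps with $m=m'$ vanish too. Indeed, their averaged phase difference has first derivative $\asymp|t_0|$ and second derivative $O(|t_0|)$ with respect to $t/q$, so one integration by parts suffices. Thus $t_0$ is bounded.

Pass to a subsequence on which the phase differences converge uniformly. The match is then at most

$$\sum_ma_m^2\,\big|\langle e^{i(\delta\psi_m-\dot\psi_mt_0)}\rangle\big|+o(1),$$

where the brackets denote the mean with weight $|H|^2dt$. This tends to one only if every limiting phase difference is constant. Equation (B2) then gives $x\to0$. ∎

## References

[1] P. Schmidt, F. Ohme and M. Hannam, arXiv:1408.1810.

[2] M. Hannam et al., Phys. Rev. Lett. **113**, 151101 (2014).

[3] Z. Zhou et al., arXiv:2603.05784.

[4] É. Racine, Phys. Rev. D **78**, 044021 (2008).

[5] L. E. Kidder, Phys. Rev. D **52**, 821 (1995); E. Poisson, Phys. Rev. D **57**, 5287 (1998); B. Mikóczi, M. Vasúth and L. Á. Gergely, Phys. Rev. D **71**, 124043 (2005).

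[6] D. Gerosa et al., arXiv:2011.11948.

[7] L. M. Thomas, P. Schmidt and G. Pratten, arXiv:2012.02209.

[8] A. Buonanno, Y. Chen, Y. Pan and M. Vallisneri, arXiv:gr-qc/0405090.

[9] E. Hamilton et al., arXiv:2107.08876.

[10] M. Kesden et al., arXiv:1411.0674; D. Gerosa et al., arXiv:1506.03492 and arXiv:2304.04801.

[11] K. Chatziioannou et al., arXiv:1703.03967; G. Morras, G. Pratten and P. Schmidt, arXiv:2502.03929.

[12] L. V. Drummond et al., arXiv:2310.08438; J. Mathews and A. Pound, arXiv:2501.01413. For a PN treatment, see N. Loutrel et al., arXiv:2402.08883.

[13] T. A. Apostolatos et al., Phys. Rev. D **49**, 6274 (1994); M. Boyle, R. Owen and H. P. Pfeiffer, Phys. Rev. D **84**, 124011 (2011).

[14] R. A. DeVore, R. Howard and C. Micchelli, Manuscripta Math. **63**, 469 (1989).
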